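\documentclass[11pt,letterpaper]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bB}{\bar{\mathbf{B}}}
\allowdisplaybreaks

\begin{document}

\title{Multilevel Diversity Coding with Regeneration\\ for Any Number of Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multilevel diversity coding with regeneration, messages with different reliability requirements share $n$ storage nodes, and every failed node must be rebuilt from a limited download. Tian and Liu found the exact-repair tradeoff between storage and repair bandwidth for four nodes. They showed that mixing the messages can beat coding them separately, and asked how large this gain can be. We consider arbitrary $n$, arbitrary message rates and arbitrary, possibly nonlinear, codes. For functional repair we determine the complete tradeoff and show that separate coding is always optimal. For exact repair we deduce that separate coding is within a factor $6/5$ of optimal in storage and bandwidth simultaneously, although mixing can reduce the cost of an individual message by a factor of order $\sqrt n$. We also determine the complete exact-repair tradeoff for three messages on any number of nodes. For four nodes this gives a short analytic proof of a result previously obtained by computer.
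\end{abstract}

\section{Introduction}

A large storage system seldom protects all of its contents equally. Some data must remain readable when very few nodes respond, while other data can wait until almost all of them do. Symmetrical multilevel diversity (MLD) coding \cite{RYH,YZ} models this by asking that the message $M_k$ be recoverable from any $k$ nodes. Its basic theorem says that nothing is lost by coding each message on its own.

Nodes also fail, and rebuilding them consumes network bandwidth. For a single message, Dimakis {\em et al.} \cite{Dimakis} determined the tradeoff between the storage $\alpha$ per node and the download $\beta$ per helper under {\em functional} repair, where the new node need only preserve the properties of the system. Its end points are the minimum storage (MSR) and minimum bandwidth (MBR) points. Under {\em exact} repair the lost content itself must be restored. Both end points remain achievable \cite{RSK,Cadambe}, but the tradeoff between them is in general strictly worse \cite{Tian14}. It has been determined for $k=3$ with all surviving nodes helping \cite{Senthoor,Sasidharan}, and very recently for $k$ equal to the number of helpers \cite{Tian26}. The best known general constructions are the cascade codes of \cite{EM}.

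Tian and Liu \cite{TL} combined the two models into multilevel diversity coding with regeneration (MLD-R). Working with exact repair, they proved that separate coding is optimal at the minimum storage point. They also found the whole tradeoff for four nodes, where mixing the messages is strictly better. Shao, Liu and Tian \cite{SLT} then proved that separate coding is optimal at the minimum bandwidth point. For general $n$, the known outer bounds thus address the two ends of the curve. It is asked in \cite{TL} how much mixing can gain in general.

This work treats the whole curve for every $n$. We show that under functional repair mixing never helps, which determines the tradeoff completely. The gain discovered in \cite{TL} is therefore specific to exact repair: it can only recover part of what exact repair loses against functional repair. This yields a characterization of the exact-repair region within a factor $6/5$, for all $n$ and all rates. Finally, we determine the exact-repair region for three messages and all $n$. We do not determine the exact-repair region for general rates.

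The converse for functional repair removes the messages one at a time, following the peeling method of \cite{RYH,TL,SLT}. Two obstacles arise. First, the relevant cut is different for different messages. We handle this with a potential built from two monotone sequences of conditional entropies, whose weights slide to the right as the level increases. Second, a functional-repair code may adapt to the order in which nodes failed, so the usual symmetry is not available. Averaging over independent random failures takes its place.

Section~\ref{sec:formulation} formulates the problem and collects the known codes that we use. Section~\ref{sec:main} states the results, which are proved in Sections~\ref{sec:functional}--\ref{sec:three}. Section~\ref{sec:conclusion} concludes, and the Appendix proves two corollaries.

\section{Problem Formulation and Preliminaries}
\label{sec:formulation}

\subsection{Problem Formulation}

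Let $I_n=\{1,\ldots,n\}$. As in \cite{TL}, all $d=n-1$ surviving nodes help in each repair. The messages $M_1,\ldots,M_d$ are independent and uniform, with $H(M_k)=B_k$. We write $M^k=(M_1,\ldots,M_k)$, with $M^0$ constant. A {\em history} of length $t$ is a sequence $h\in I_n^t$ listing the nodes that have failed so far.

\begin{definition}
A functional-repair code with horizon $T$ consists of node contents $W_i^h$ for all histories of length at most $T$, and helper data $S^h_{i\to j}$, $i\ne j$, for all histories of length less than $T$. They must satisfy:
\begin{itemize}
\item[1)] The initial contents are functions of the messages. Each $W_i^h$ takes at most $2^\alpha$ values, and each $S^h_{i\to j}$ at most $2^\beta$ values.
\item[2)] $S^h_{i\to j}$ is a function of $W_i^h$. If node $j$ fails after $h$, its new content $W_j^{(h,j)}$ is a function of $(S^h_{i\to j})_{i\ne j}$, and $W_i^{(h,j)}=W_i^h$ for $i\ne j$.
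\item[3)] For every $h$ and every $A\subset I_n$ with $|A|=k\le d$, the tuple $M^k$ is a function of $W_A^h=(W_i^h)_{i\in A}$.
\end{itemize}
All these functions may depend on $h$. An exact-repair code is a code whose variables $W_i$ and $S_{i\to j}$ do not depend on $h$.
\end{definition}

A bar denotes division by $\sum_kB_k$, and $\bB=(\bar B_1,\ldots,\bar B_d)$.

\begin{definition}
$\cR_n$ is the closure of the set of tuples $(\bar\alpha,\bar\beta,\bB)$ achieved by exact-repair codes. $\cF_n$ is the intersection, over all $T$, of the corresponding closures for functional-repair codes with horizon $T$. For fixed $\bB$, the sets of pairs $(\bar\alpha,\bar\beta)$ in these regions are denoted $\cR_n(\bB)$ and $\cF_n(\bB)$.
\end{definition}

An exact-repair code is a functional-repair code for every horizon, so $\cR_n(\bB)\subseteq\cF_n(\bB)$.

\subsection{Separate Coding}

A code that stores only $M_k$ is an $(n,k,d)$ regenerating code. Let $\cR_{n,k}$ and $\cF_{n,k}$ be the normalized regions of such codes under exact and functional repair. Coding the messages separately achieves the Minkowski sums
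\[
\hat\cR_n(\bB)=\sum_{k=1}^d\bar B_k\,\cR_{n,k},\qquad \hat\cF_n(\bB)=\sum_{k=1}^d\bar B_k\,\cF_{n,k}.
\]
We use the following known results. Code parameters are counted in symbols of a sufficiently large finite field.

\begin{lemma}[\cite{Dimakis,Wu}]\label{lem:dimakis}
$\cF_{n,k}=\{(\bar\alpha,\bar\beta):\sum_{i=0}^{k-1}\min\{\bar\alpha,(d-i)\bar\beta\}\ge1\}$.
\end{lemma}

This region has $k$ corner points, at $\bar\alpha=(d-p)\bar\beta$ for $0\le p<k$. Hence for $a,b\ge0$ the minimum of $a\bar\alpha+b\bar\beta$ over $\cF_{n,k}$ is
\begin{align}
w_k(a,b)=\min_{0\le p<k}\ \frac{a(d-p)+b}{k(d-p)-\binom{k-p}{2}}.\label{eq:wk}
\end{align}

\begin{lemma}[{\cite[Theorem 1]{EM}; see also \cite{RSK,Cadambe,Senthoor}}]\label{lem:known}
There are exact-repair $(n,k,d)$ codes with $(\alpha,\beta,B_k)$ proportional to $(n-k,\,1,\,k(n-k))$ (MSR) and to $(d,\,1,\,kd-\binom k2)$ (MBR). For $k=3$ and $r=n-3\ge1$, there is also one with parameters $(r^2+r+1,\,r+1,\,3r^2+3r+2)$.
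\end{lemma}

We also need the {\em layered code} of \cite{layered} with layer size $m$, where $2\le m\le n$. Each $m$-subset of nodes, called a layer, stores $m$ symbols that sum to zero, one on each of its nodes. To repair node $j$, each helper sends its symbols in the layers containing $j$. Thus
\begin{align}
\alpha=\binom{d}{m-1},\qquad \beta=\binom{d-1}{m-2},\qquad\text{and any $k$ nodes have rank } k\alpha-\binom km.\label{eq:layered}
\end{align}
Over a large field, a generic subcode of dimension $k\alpha-\binom km$ meets the kernel of each projection onto $k$ nodes only in zero. It is therefore an exact-repair $(n,k,d)$ code of that size.

\section{Main Results}
\label{sec:main}

The first result solves the functional-repair problem.

\begin{theorem}\label{thm:functional}
For every $n$ and every $\bB$, we have $\cF_n(\bB)=\hat\cF_n(\bB)$. Equivalently, $\cF_n(\bB)$ is the set of pairs satisfying
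\begin{align}
a\bar\alpha+b\bar\beta\ \ge\ \sum_{k=1}^d w_k(a,b)\,\bar B_k\qquad\text{for all }a,b\ge0.\label{eq:main}
\end{align}
\end{theorem}

In particular, \eqref{eq:main} holds for all exact-repair codes. The earlier bounds for general $n$ are four members of this family. The choice $(a,b)=(1,0)$ is the MLD bound of \cite{RYH}, and $(n-2,1)$ is Theorem~1 of \cite{TL}. The choices $(0,1)$ and $(1,\binom d2)$ are the two bounds of \cite{SLT}. Theorem~\ref{thm:functional} also holds when $n>d+1$ and any $d$ nodes must be able to act as helpers. The converse is then applied to $d+1$ of the nodes, and Lemma~\ref{lem:dimakis} remains valid.

The second result bounds what mixing can gain under exact repair.

\begin{theorem}\label{thm:gain}
Let $k_0$ be the largest level with $\bar B_{k_0}>0$, and let $\lambda=\min\left\{\frac65,\ 1+\frac{k_0}{8(n-k_0)}\right\}$. Then
\[
\lambda\,\cF_n(\bB)\ \subseteq\ \hat\cR_n(\bB)\ \subseteq\ \cR_n(\bB)\ \subseteq\ \cF_n(\bB).
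\]
\end{theorem}

Thus whatever an exact-repair code achieves with resources $(\alpha,\beta)$, separate coding achieves with $(1.2\alpha,1.2\beta)$. For a fixed number of levels, the gain vanishes as $n$ grows.

The constant $6/5$ is close to the limit of this comparison. By \cite[Theorem~1]{Tian26}, every exact-repair $(n,d,d)$ code satisfies
\begin{align}
n\binom k2\alpha+\binom n2\beta\ \ge\ \binom{k+1}{2}B_d,\qquad 1\le k\le d.\label{eq:tian}
\end{align}
At $(\alpha,\beta)=(2d/3,1)$, the case $k=2$ gives $B_d\le(\frac7{18}+o(1))d^2$, while functional repair stores $(\frac49+o(1))d^2$. So $6/5$ cannot be replaced by any constant below $8/7$ in the first inclusion.

Although the total saving is modest, the saving on a small message stored beside a large one is unbounded.

\begin{corollary}\label{cor:marginal}
Let $2\le k\le n-2$, $a=n\binom k2$ and $b=\binom n2$. There are positive rates $B_k,B_d$, with all other rates zero, for which an exact-repair code achieves
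\[
a\alpha+b\beta=\tbinom{k+1}2B_d+\tfrac{a+b}{d}\,B_k,
\]
whereas separate coding requires $a\alpha+b\beta\ge\binom{k+1}2B_d+\frac ak B_k$. For $k=\lfloor\sqrt n\rfloor$, the second coefficient of $B_k$ is $(\frac12+o(1))\sqrt n$ times the first.
\end{corollary}

The last result gives the exact-repair region itself when there are three messages.

\begin{theorem}\label{thm:three}
Let $n\ge4$, $r=n-3$, and $\bar B_k=0$ for $k>3$. Put $\alpha'=\bar\alpha-\bar B_1$ and $\beta'=\bar\beta-\bar B_1/d$. Then $\cR_n(\bB)$ is the set of pairs satisfying
\begin{align}
\alpha'&\ge\frac12\bar B_2+\frac13\bar B_3,\label{eq:f1}\\
2\alpha'+r\beta'&\ge\frac{3r+2}{2r+2}\bar B_2+\bar B_3,\label{eq:f2}\\
(3r+5)\alpha'+(3r+1)(r+1)\beta'&\ge(3r+3)\bar B_2+(2r+3)\bar B_3,\label{eq:f3}\\
(3r+1)\alpha'+(3r^2+2r+1)\beta'&\ge\frac{(3r+2)(r+1)}{r+2}\bar B_2+(2r+1)\bar B_3,\label{eq:f4}\\
\alpha'+(r+1)\beta'&\ge\bar B_2+\frac{2r+3}{3r+3}\bar B_3,\label{eq:f5}\\
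\beta'&\ge\frac{1}{2r+3}\bar B_2+\frac1{3r+3}\bar B_3.\label{eq:f6}
\end{align}
\end{theorem}

For $r=1$ this is Theorem~3 of \cite{TL}, whose converse was given by computer-generated tables. For $\bar B_3=1$ it is the single-message tradeoff of \cite{Senthoor,Sasidharan}. The criterion found in \cite{TL} for mixing to help turns out not to depend on $n$.

\begin{corollary}\label{cor:strict}
In the setting of Theorem~\ref{thm:three}, $\hat\cR_n(\bB)\ne\cR_n(\bB)$ if and only if $\bar B_2\bar B_3>0$.
\end{corollary}

\section{Functional Repair: Proof of Theorem \ref{thm:functional}}
\label{sec:functional}

Separate coding gives $\hat\cF_n(\bB)\subseteq\cF_n(\bB)$. The set $\hat\cF_n(\bB)$ is a polyhedron closed under increasing either coordinate, and the minimum of $a\bar\alpha+b\bar\beta$ over it is $\sum_kw_k(a,b)\bar B_k$. It therefore suffices to prove \eqref{eq:main} on $\cF_n(\bB)$. By continuity we may assume $a,b>0$.

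Fix a code with horizon $T>n^2$, and fix $0\le p\le d-1$. Choose $t$ uniformly from $\{0,\ldots,T-1\}$ and $h$ uniformly from $I_n^t$. Independently, choose a uniformly random pair $(P,j)$ with $P\subset I_n$, $|P|=p$ and $j\notin P$. Let $R=I_n\setminus(P\cup\{j\})$, so that $|R|=d-p$, and let $S^h_{R\to j}=(S^h_{i\to j})_{i\in R}$. Entropies are computed for fixed choices, and $\E$ averages over the choices. For $0\le k\le d$ define
\begin{align}
\eta_p^k=\E\,H(W_j^h\mid W_P^h,M^k),\qquad
\gamma_p^k=\frac1{d-p}\,\E\,H(S^h_{R\to j}\mid W_P^h,M^k).\label{eq:etagamma}
\end{align}
Clearly $\eta_0^0\le\alpha$ and $\gamma_0^0\le\beta$. We begin with two lemmas. The first is in the spirit of Han's inequality \cite{Han} and of the exchange lemma of \cite{SLT}.

\begin{lemma}\label{lem:monotone}
For each $k$, both $\eta_p^k$ and $\gamma_p^k$ are nonincreasing in $p$.
\end{lemma}

\begin{proof}
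Let $p\le d-2$. If $i$ is uniform in $R$, then $(P\cup\{i\},j)$ is a uniform pair of the next size. The claim for $\eta$ follows because conditioning reduces entropy.

For $\gamma$, fix $h,P,j$, drop the superscript $h$, and put $Z=(W_P,M^k)$. Since $S_{i\to j}$ is a function of $W_i$,
\[
H(S_{R\setminus\{i\}\to j}\mid W_i,Z)\le H(S_{R\setminus\{i\}\to j}\mid S_{i\to j},Z)=H(S_{R\to j}\mid Z)-H(S_{i\to j}\mid Z).
\]
By subadditivity, the average of $H(S_{i\to j}\mid Z)$ over $i\in R$ is at least $H(S_{R\to j}\mid Z)/(d-p)$. The average of the left side is therefore at most $\frac{d-p-1}{d-p}H(S_{R\to j}\mid Z)$. Dividing by $d-p-1$ and averaging over $h,P,j$ gives $\gamma_{p+1}^k\le\gamma_p^k$.
\end{proof}

The second lemma describes the effect of revealing one more message.

\begin{lemma}\label{lem:peel}
For $1\le k\le d$,
\begin{align}
\sum_{p=0}^{k-1}\big(\eta_p^{k-1}-\eta_p^k\big)&=B_k,\label{eq:peel1}\\
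(d-p)\big(\gamma_p^{k-1}-\gamma_p^k\big)&\ge\eta_p^{k-1}-\eta_p^k-\frac{nB_k}{T},\qquad 0\le p<k.\label{eq:peel2}
\end{align}
\end{lemma}

\begin{proof}
Let $\phi_p(t)$ be the average of $I(M_k;W_P^h\mid M^{k-1})$ over all histories of length $t$ and all $p$-subsets $P$. Let $\bar\phi_p$ be the average of $\phi_p(t)$ over $0\le t<T$. By the chain rule,
\[
\eta_p^{k-1}-\eta_p^k=\E\,I(M_k;W_j^h\mid W_P^h,M^{k-1})=\bar\phi_{p+1}-\bar\phi_p .
\]
We have $\bar\phi_0=0$, and $\bar\phi_k=B_k$ because any $k$ nodes determine $M_k$. This proves \eqref{eq:peel1}.

Next let $\psi(t)$ be the average of $I(M_k;W_P^h,W_j^{(h,j)}\mid M^{k-1})$ over $h\in I_n^t$ and $(P,j)$. Let $\bar\psi$ be its average over $0\le t<T$. The new content $W_j^{(h,j)}$ is a function of $(W_P^h,S^h_{R\to j})$, so
\begin{align}
\bar\psi\ \le\ \bar\phi_p+\E\,I(M_k;S^h_{R\to j}\mid W_P^h,M^{k-1})\ =\ \bar\phi_p+(d-p)\big(\gamma_p^{k-1}-\gamma_p^k\big).\label{eq:psi}
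\end{align}

Now take a uniform history $(h,j)$ of length $t+1$ and an independent uniform $(p+1)$-subset $Q$. With probability $\theta=(p+1)/n$ we have $j\in Q$, and then $(Q\setminus\{j\},j)$ is a uniform pair independent of $h$. Otherwise the last repair leaves the nodes in $Q$ unchanged, and $Q$ is still uniform and independent of $h$. Hence
\[
\phi_{p+1}(t+1)=\theta\,\psi(t)+(1-\theta)\,\phi_{p+1}(t).
\]
Averaging over $t$ and using $0\le\phi_{p+1}\le B_k$ gives
\[
\bar\psi=\bar\phi_{p+1}+\frac{\phi_{p+1}(T)-\phi_{p+1}(0)}{\theta T}\ \ge\ \bar\phi_{p+1}-\frac{nB_k}{T}.
\]
Together with \eqref{eq:psi}, this proves \eqref{eq:peel2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functional}]
For real $y\in[0,d)$ put $\omega(y)=d-\lfloor y\rfloor$, $\eta^k(y)=\eta^k_{\lfloor y\rfloor}$ and $\gamma^k(y)=\gamma^k_{\lfloor y\rfloor}$. The function $b\ell-a\int_\ell^k\omega$ is continuous and strictly increasing in $\ell$. It is negative at $\ell=0$ and positive at $\ell=k$. Let $\ell_k\in(0,k)$ be its zero. Since the function decreases with $k$, we have $\ell_1<\ell_2<\cdots<\ell_d$. Setting $c_k=a/\ell_k$ gives
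\begin{align}
c_k\,\ell_k=a,\qquad c_k\int_{\ell_k}^k\omega=b.\label{eq:weights}
\end{align}
For $p=\lfloor\ell_k\rfloor$,
\[
k(d-p)-\binom{k-p}2=\int_0^k\min\{d-p,\omega\}=\ell_k(d-p)+\int_{\ell_k}^k\omega=\frac{a(d-p)+b}{c_k}.
\]
Thus $c_k\ge w_k(a,b)$ by \eqref{eq:wk}.

For $1\le k\le d$ and $0\le m\le d$, define the potential
\[
\Pi_k^m=c_k\left(\int_0^{\ell_k}\eta^m+\int_{\ell_k}^k\omega\,\gamma^m\right).
\]
By \eqref{eq:weights}, it equals $a$ times the mean of $\eta^m$ on $[0,\ell_k]$, plus $b$ times the $\omega$-weighted mean of $\gamma^m$ on $[\ell_k,k]$. The weighted mean of a nonincreasing function over an interval cannot increase when either end point moves to the right. Lemma~\ref{lem:monotone} therefore gives
\begin{align}
a\alpha+b\beta\ge\Pi_1^0\qquad\text{and}\qquad\Pi_k^k\ge\Pi_{k+1}^k\quad(1\le k<d).\label{eq:slide}
\end{align}
Applying \eqref{eq:peel2} on $[\ell_k,k)$, and then \eqref{eq:peel1}, gives
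\begin{align}
\Pi_k^{k-1}-\Pi_k^k\ \ge\ c_k\left(\int_0^k(\eta^{k-1}-\eta^k)-\frac{knB_k}T\right)\ \ge\ \Big(1-\frac{n^2}T\Big)c_kB_k.\label{eq:drop}
\end{align}
We now use \eqref{eq:slide} and \eqref{eq:drop} alternately. Since $\Pi_d^d\ge0$, we obtain
\[
a\alpha+b\beta\ \ge\ \Big(1-\frac{n^2}T\Big)\sum_{k=1}^dw_k(a,b)\,B_k .
\]
After normalization this inequality passes to the closure, and letting $T\to\infty$ proves \eqref{eq:main}.
\end{proof}

\section{The Gain of Mixing: Proof of Theorem \ref{thm:gain}}

Only the first inclusion needs proof. By Theorem~\ref{thm:functional}, it suffices to show that $\lambda\cF_{n,k}\subseteq\cR_{n,k}$ for each $k\le k_0$. Comparisons of this type for a single message go back to Ernvall \cite{Ernvall}.

Since $\cR_{n,k}$ is convex and closed under increasing either coordinate, we need only treat the corners of $\cF_{n,k}$. Put $q=n-k$. The corners have $\alpha=\ell\beta$ for an integer $\ell$ with $q\le\ell\le d$. At such a corner, functional repair stores
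\[
C=\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\}.
\]
We show that exact repair, with space sharing, stores some $B\ge C/\lambda$ using the same resources.

\medskip
\textbf{Space sharing between MSR and MBR codes.} Scale so that $\beta=1$, and put $x=\ell-q$. The first two codes of Lemma~\ref{lem:known} give $B=k(q+x/2)$, while $C=k\ell-x(x+1)/2$. Hence
\[
\frac{C-B}{B}=\frac{x(k-1-x)}{k(2q+x)}\le\frac{k}{8q}\le\frac{k_0}{8(n-k_0)}.
\]
If $2k\le5q$, then also $5x(k-x)-kx\le\frac45k^2\le2kq$, which gives $C-B\le B/5$. It remains to prove $B\ge\frac56C$ when $2k>5q$. In that case $k>5n/7>2d/3$.

\medskip
\textbf{Layered codes.} Scale so that $\alpha=1$, and put $u=d/\ell\in[1,d]$ and $j=\lfloor u\rfloor$. Let $J$ be a random variable on $\{j,j+1\}$ with mean $u$. Share the storage among the layered codes of layer size $J+1$ according to the law of $J$. By \eqref{eq:layered}, the bandwidth is $\E J/d=1/\ell$, as required.

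Let $g_i$ be the rank that node $i+1$ adds to the first $i$ nodes, and let $f_i=\min\{1,(d-i)/\ell\}$. The storage and repair constraints give $g_i\le f_i$. Passing to a generic subcode stores $B=\sum_{i<k}g_i$, while $C=\sum_{i<k}f_i$. Moreover,
\[
\sum_{i<d}g_i=n\,\E\frac J{J+1},\qquad\sum_{i<d}f_i=d-\frac{\ell-1}2 .
\]
Since $\E\frac1{J+1}\le\frac12$, it follows that
\[
C-B\le\sum_{i<d}(f_i-g_i)=n\,\E\frac1{J+1}-\frac{\ell+1}2\le d\,\delta(u),
\]
where
\[
\delta(u)=\E\frac1{J+1}-\frac1{2u}=\frac{2j+2-u}{(j+1)(j+2)}-\frac1{2u}.
\]
On the other hand, $k>2d/3$ and the monotonicity of $f_i$ give
\[
C\ge d\,\kappa(u),\qquad\kappa(u)=\int_0^{2/3}\min\{1,u(1-y)\}\,dy .
\]
It therefore suffices to check that $6\delta(u)\le\kappa(u)$.

For $1\le u\le2$ we have $6\delta(u)=(u-1)(3-u)/u$ and $\kappa(u)=\frac23-\frac{(3-u)^2}{18u}$. Then
\[
18u\,\big(\kappa(u)-6\delta(u)\big)=17u^2-54u+45,
\]
which is positive because its discriminant is negative.

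For $u\ge2$ we have $\kappa(u)\ge\kappa(2)=\frac{23}{36}>\frac35$. The arithmetic-geometric mean inequality gives
\[
\delta(u)\le\frac2{j+2}-\sqrt{\frac2{(j+1)(j+2)}} .
\]
The right side is below $0.092$ for $j=2,3$, and at most $(2-\sqrt2)/6<0.098$ for $j\ge4$. Hence $6\delta(u)<\frac35$, which completes the proof.\qed

\section{The Region for Three Messages: Proof of Theorem \ref{thm:three}}
\label{sec:three}

\subsection{A New Code}

The following construction extends the four-node code of \cite{TL}, which is the case $(n,k,k')=(4,2,3)$.

\begin{prop}\label{prop:code}
For $2\le k<k'\le d$, there is an exact-repair code with
\[
\alpha=1+(d-k)\binom d{k-1},\qquad\beta=1+(d-k)\binom{d-1}{k-2},
\]
which stores $B_k=d$ and $B_{k'}=(d-k)\big[k'\binom d{k-1}-\binom{k'}k\big]$ symbols.
\end{prop}

\begin{proof}
\textbf{Encoding.} Store $M_{k'}$ in $d-k$ copies of the layered code with layer size $k$, each restricted to a subcode decodable from any $k'$ nodes. Encode $M_k$ with an MDS code of dimension $d$ and length $n+(d-k)\binom nk$. Store one MDS symbol $z_i$ on each node $i$. Assign the remaining MDS symbols to the layers of the copies, one to each, and add each of them to one symbol of its layer. The symbols of a layer now sum to its MDS symbol.

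\smallskip
\textbf{Decoding.} Any $k$ nodes hold $k$ of the symbols $z_i$. They also form a layer in every copy, and so obtain $d-k$ further MDS symbols as sums. These $d$ symbols determine $M_k$. Any $k'$ nodes can therefore remove all MDS symbols from their contents and decode $M_{k'}$.

\smallskip
\textbf{Repair.} To repair node $j$, helper $i$ sends $z_i$ and its symbols in the layers containing $j$. The $d$ symbols $z_i$ determine $M_k$, and hence $z_j$ and the sum of every layer. Each missing symbol follows by subtraction. The parameters are given by \eqref{eq:layered}.
\end{proof}

\subsection{Forward Proof of Theorem \ref{thm:three}}

Replicating $M_1$ on all nodes costs $(\bar B_1,\bar B_1/d)$, so we may assume $\bar B_1=0$. Table~\ref{tab:codes} lists five codes from Lemma~\ref{lem:known} and the code of Proposition~\ref{prop:code} with $(k,k')=(2,3)$. Its last column follows by substitution.

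\begin{table}[ht]
\centering
\caption{Codes for Theorem \ref{thm:three}. Inequalities not listed in the last column are strict.\label{tab:codes}}
\smallskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
code&$\alpha$&$\beta$&$B_2$&$B_3$&equality in\\\hline
MSR$_2$&$r+1$&$1$&$2r+2$&$0$&\eqref{eq:f1}, \eqref{eq:f2}, \eqref{eq:f3}, \eqref{eq:f5}\\
MBR$_2$&$r+2$&$1$&$2r+3$&$0$&\eqref{eq:f5}, \eqref{eq:f6}\\
MSR$_3$&$r$&$1$&$0$&$3r$&\eqref{eq:f1}, \eqref{eq:f2}\\
INT$_3$&$r^2+r+1$&$r+1$&$0$&$3r^2+3r+2$&\eqref{eq:f2}, \eqref{eq:f3}, \eqref{eq:f4}\\
MBR$_3$&$r+2$&$1$&$0$&$3r+3$&\eqref{eq:f4}, \eqref{eq:f5}, \eqref{eq:f6}\\
MIX&$(r+1)^2$&$r+1$&$r+2$&$3r(r+1)$&\eqref{eq:f3}, \eqref{eq:f4}, \eqref{eq:f5}\\\hline
\end{tabular}
\end{table}

We trace a continuous path of achievable pairs by gradually moving data between these codes. Start with $M_2$ in MSR$_2$ and $M_3$ in MSR$_3$, where \eqref{eq:f1} is tight.
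\begin{itemize}
\item[(i)] Move $M_3$ to INT$_3$. Throughout, \eqref{eq:f2} is tight.
\item[(ii)] Move both messages to MIX, in the proportion that MIX requires, until one of them has been moved entirely. Throughout, \eqref{eq:f3} is tight.
\item[(iii)] If any data remain in INT$_3$, move them to MBR$_3$. In that case MSR$_2$ is no longer in use, so \eqref{eq:f4} is tight.
\item[(iv)] Move all data to MBR$_2$ and MBR$_3$. Throughout, \eqref{eq:f5} is tight, and at the end so is \eqref{eq:f6}.
\end{itemize}

Let $(\bar\alpha,\bar\beta)$ satisfy \eqref{eq:f1}--\eqref{eq:f6}. If $\bar\alpha$ is at least the storage of the final point, then the pair dominates that point by \eqref{eq:f6}. Otherwise, by \eqref{eq:f1} and continuity, some point of the path has storage $\bar\alpha$. One of \eqref{eq:f2}--\eqref{eq:f5} is tight there, so its bandwidth is at most $\bar\beta$. In both cases the pair is achievable.\qed

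\subsection{Converse Proof of Theorem \ref{thm:three}}

Inequalities \eqref{eq:f1}, \eqref{eq:f2} and \eqref{eq:f6} are the cases $(a,b)=(1,0)$, $(2,r)$ and $(0,1)$ of Theorem~\ref{thm:functional}. We prove the other three without normalization, so that $\alpha'=\alpha-B_1$ and $\beta'=\beta-B_1/d$.

Fixing the values of any messages above level three leaves a valid code. By sharing space among all relabelings of the nodes, we may also assume that entropies are invariant under node permutations \cite{Tian14}. No averaging is then needed in \eqref{eq:etagamma}. Write
\[
V^k=(r+1)\gamma_1^k=H(S_{\{3,\ldots,n\}\to2}\mid W_1,M^k),\qquad G^k=H(W_4\mid S_{4\to2},M^k).
\]

\medskip
\textbf{Removing $M_1$ and $M_2$.} One node determines $M_1$, and so do the $d$ helper messages sent to one node. Hence $\eta_0^1\le\alpha'$ and $\gamma_0^1\le\beta'$. Lemma~\ref{lem:monotone} gives $\eta_1^1\le\eta_0^1$ and $V^1\le(r+1)\gamma_0^1$. Also $G^2\le G^1=\eta_0^1-H(S_{4\to2}\mid M_1)\le\eta_0^1-\gamma_0^1$.

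Both $(W_1,W_2)$ and $(W_1,S_{\{3,\ldots,n\}\to2})$ determine $M_2$. Therefore
\begin{align}
2\eta_0^1&\ge\eta_0^1+\eta_1^1=B_2+\eta_0^2+\eta_1^2,\label{eq:r1}\\
\eta_0^1+(r+1)\gamma_0^1&\ge\eta_0^1+V^1=B_2+\eta_0^2+V^2,\label{eq:r2}\\
\eta_0^1-\gamma_0^1&\ge G^2.\label{eq:r3}
\end{align}

From now on all entropies are conditioned on $M^2$, and we write $\eta_p,V,G$ for $\eta_p^2,V^2,G^2$. Three nodes determine $M_3$, so $B_3=\eta_0+\eta_1+\eta_2$. The repair of node $2$ gives
\[
V=\eta_1+U,\qquad\text{where}\quad U=H(S_{\{3,\ldots,n\}\to2}\mid W_1,W_2).
\]

\begin{lemma}\label{lem:three}
We have
\begin{align}
r(\eta_0+\eta_1)+(3r+1)U&\ge(2r+3)\eta_2,\label{eq:A}\\
rG+(2r+1)U&\ge(r+1)\eta_2.\label{eq:B}
\end{align}
\end{lemma}

\begin{proof}
Define
\begin{align*}
u&=H(S_{4\to2}\mid W_1,W_2),&\sigma&=H(S_{4\to3}\mid W_1,W_2),\\
\tau&=H(S_{4\to3}\mid S_{4\to2},W_1,W_2),&K&=I(W_4;W_3\mid S_{4\to2},W_2).
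\end{align*}
Note that $u\le U$. By symmetry, $u$ is the entropy of any helper message given its receiver and one node other than its sender.

Given $W_1$ and $W_2$, node $3$ is determined by the $r$ messages $S_{i\to3}$ with $i\ge4$. We bound their entropy first directly, and then after revealing the messages $S_{i\to2}$ with $i\ge4$. This gives
\begin{align}
\eta_2\le r\sigma,\qquad\eta_2\le U+r\tau.\label{eq:s1}
\end{align}
Since $S_{4\to3}$ is a function of $W_4$,
\begin{align}
\sigma&\le H(S_{4\to3}\mid W_1)\le H(S_{4\to3}\mid W_1,W_3)+I(W_4;W_3\mid W_1)=u+\eta_1-\eta_2,\label{eq:s2}\\
\tau&\le H(S_{4\to3}\mid S_{4\to2},W_2)\le H(S_{4\to3}\mid W_2,W_3)+K=u+K.\label{eq:s3}
\end{align}
Furthermore, $H(S_{4\to2}\mid W_2)\ge H(S_{4\to2})-I(W_4;W_2)\ge\sigma-(\eta_0-\eta_1)$. Hence
\begin{align}
K&=I(W_4;W_3\mid W_2)-I(S_{4\to2};W_3\mid W_2)\nonumber\\
&=\eta_1-\eta_2-H(S_{4\to2}\mid W_2)+u\ \le\ \eta_0-\eta_2+u-\sigma.\label{eq:s4}
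\end{align}
Adding \eqref{eq:s2}--\eqref{eq:s4} gives $2\sigma+\tau\le3U+\eta_0+\eta_1-2\eta_2$. By \eqref{eq:s1} we have $3\eta_2\le U+r(2\sigma+\tau)$, and \eqref{eq:A} follows.

For the second inequality, \eqref{eq:s3} gives
\[
G\ge H(W_4\mid S_{4\to2},W_2)=K+H(W_4\mid S_{4\to2},W_2,W_3)=K+\eta_2-u\ge\tau+\eta_2-2U.
\]
Multiplying by $r$ and using $r\tau\ge\eta_2-U$ proves \eqref{eq:B}.
\end{proof}

\textbf{Proof of \eqref{eq:f3} and \eqref{eq:f5}.} By \eqref{eq:A},
\begin{align}
2(\eta_0+\eta_1)+(3r+1)(\eta_0+V)=(3r+3)(\eta_0+\eta_1)+(3r+1)U\ge(2r+3)B_3.\label{eq:C}
\end{align}
Adding $2$ times \eqref{eq:r1} to $3r+1$ times \eqref{eq:r2} and applying \eqref{eq:C} gives \eqref{eq:f3}. Since $\eta_1\le V$, inequality \eqref{eq:C} also implies $(3r+3)(\eta_0+V)\ge(2r+3)B_3$. Together with \eqref{eq:r2}, this gives \eqref{eq:f5}.

\medskip
\textbf{Proof of \eqref{eq:f4}.} Add $3r^2+5r+2$ times \eqref{eq:r2} to $2r$ times \eqref{eq:r3}. The left side of the result is
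\[
(r+2)\big[(3r+1)\eta_0^1+(3r^2+2r+1)\gamma_0^1\big],
\]
which is at most $r+2$ times the left side of \eqref{eq:f4}. The right side is
\[
(3r+2)(r+1)B_2+(3r^2+5r+2)(\eta_0+\eta_1+U)+2rG.
\]
Adding $r$ times \eqref{eq:A} to $2$ times \eqref{eq:B} gives
\[
r^2(\eta_0+\eta_1)+(3r^2+5r+2)U+2rG\ge(2r^2+5r+2)\eta_2.
\]
The right side above is therefore at least $(3r+2)(r+1)B_2+(r+2)(2r+1)B_3$. Dividing by $r+2$ completes the proof.\qed

\section{Concluding Remarks}
\label{sec:conclusion}

The separation theorem of MLD coding survives functional repair for every number of nodes and along the whole tradeoff curve. Under exact repair it fails for every $n\ge4$, but by a factor of at most $6/5$, and for three messages the failure is now described exactly. The converse proofs given here use only Shannon-type inequalities.

Several questions remain. The exact-repair region for general rates is not determined here, and it contains the single-message exact-repair problem for every $k$ as a special case. The largest possible gain of mixing is also unknown. It may be well below $6/5$, since our bound charges the entire gap between functional and exact repair to mixing. A natural next step is to bring the conditional copies of \cite{Tian26} into the potential of Section~\ref{sec:functional}.

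\section*{Appendix: Proofs of Corollaries \ref{cor:marginal} and \ref{cor:strict}}

\begin{proof}[Proof of Corollary \ref{cor:marginal}]
Use Proposition~\ref{prop:code} with $k'=d$. Each copy of the layered code stores $(k-1)\binom nk$ symbols of $M_d$, at cost
\[
a\binom d{k-1}+b\binom{d-1}{k-2}=\binom{k+1}2(k-1)\binom nk .
\]
The remaining storage and bandwidth are one symbol each. They cost $a+b=\frac{a+b}dB_k$, which proves the first claim.

Under separate coding, $M_d$ costs at least $\binom{k+1}2B_d$ by \eqref{eq:tian}, and $M_k$ needs storage at least $B_k/k$. The ratio of $a/k$ to $(a+b)/d$ equals $d(k-1)/(d+k(k-1))$. For $k=\lfloor\sqrt n\rfloor$ this is $(\frac12+o(1))\sqrt n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
If $\bar B_2\bar B_3=0$, the forward proof of Theorem~\ref{thm:three} never uses MIX, so separate coding is optimal. In particular, the corners of $\cR_{n,2}$ and $\cR_{n,3}$ are the single-message codes of Table~\ref{tab:codes}.

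Now let $\bar B_2\bar B_3>0$, and consider the pair reached at the end of step (ii), with $M_1$ replicated. It meets \eqref{eq:f3} with equality. It also meets \eqref{eq:f4} with equality if $M_2$ has been moved entirely, and \eqref{eq:f5} otherwise. If separate coding achieved this pair, the code for each message would meet the same inequalities with equality. By Table~\ref{tab:codes}, no point of $\cR_{n,2}$ is tight in \eqref{eq:f4}, and no point of $\cR_{n,3}$ is tight in both \eqref{eq:f3} and \eqref{eq:f5}. Hence the pair is not in $\hat\cR_n(\bB)$.
\end{proof}

\end{document}
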